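\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bt}{\mathbf t}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{On the Complexity of Counting Irreducible Polynomials\\ over $\mathrm{GF}(q)$ with Prescribed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $q=p^r$. We give a deterministic algorithm which counts the monic irreducible polynomials of degree $n$ over $\F_q$ with any subset of their first $l$ coefficients prescribed, in $p^{1/2}(2n\log q/l)^{O(l)}$ bit operations. Earlier methods, including Granger's algorithm for $l<p$ and $p\nmid n$, cost at least $q^l$. For fixed $p$ and $l$ the problem is therefore solvable in polynomial time, and over any sufficiently large fixed field arbitrary coefficients can be handled in time $q^{\varepsilon n}$. We also obtain exact formulae in $n$, in every characteristic, which have at most $10l^2q^{l-2}$ terms and whose Weil numbers can be computed in time $q^{l-2}(l\log q)^{O(1)}$. The exponent $l-2$ is optimal: for fixed $l\ge4$ and $r$, the shortest formulae have $(1+o(1))(l-1)q^{l-2}/r$ terms as $p\to\infty$. Finally, we prove that the counting problem is $\#$P-hard when the positions are arbitrary and $l$ is unbounded.
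\end{abstract}

\section{Introduction}

Let $\F_q$ be the field with $q=p^r$ elements. Gauss's formula gives the number of monic irreducible polynomials $x^n+f_1x^{n-1}+\cdots+f_n$ over $\F_q$, but the question becomes much harder once some of the $f_k$ are fixed. For $S\subseteq\{1,\ldots,l\}$ and $\bt=(t_k)\in\F_q^S$, let $I_q(n,S,\bt)$ be the number of these polynomials with $f_k=t_k$ for all $k\in S$. Let $F_q(n,S,\bt)$ be the number of elements of $\F_{q^n}$ whose characteristic polynomial over $\F_q$ satisfies the same conditions. We put $f_k=0$ for $k>n$, and omit $S$ when it is $\{1,\ldots,l\}$. Determining these numbers are the \emph{prescribed coefficients} and \emph{prescribed traces} problems, respectively.

Closed formulae are known for $l=1$ by Carlitz~\cite{Carlitz} and for $l=2$ by Kuz'min~\cite{Kuzmin}, and $l=3$ has been studied in characteristics $2$ and $5$~\cite{AGGMY,Gorodetsky}. The algorithmic study of the problem is due to Granger~\cite[Theorem 1]{Granger}. For $l<p$ and $p\nmid n$ he expressed $F_q(n,\bt)$ through the $n$-th powers of about $(l-1)q^{l+1}$ Weil numbers, or $p-1$ times as many if $r>1$. He computed these in $q^l\tilde O(l^5p^4)$ bit operations if $r=1$, and in $q^{l+1}\tilde O(l^5p^4r^3)$ if $r>1$. Among his open problems is that of obtaining a single count more cheaply.

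The $L$-functions of Hayes~\cite{Hayes} give a formula with no restriction on $l$ or $n$, and this was made explicit by Gorodetsky~\cite{Gorodetsky} and by Gao, Kuttner and Wang~\cite{GKW}. It has about $(l-1)q^l$ terms, and evaluating it involves $q^l$ characters. Direct enumeration takes $q^{n-l}$ irreducibility tests. For $l=n/2$ both methods cost $q^{n/2}$, which is the analogue of the bound $x^{1/2+o(1)}$ for computing $\pi(x)$~\cite{LO}. The general point counting algorithms of Lauder and Wan~\cite{LW} and Harvey~\cite{Harvey}, applied to equations in $n$ variables, have bounds that are exponential in $n\log n$ or worse.

Our main result removes the factor $q^l$ altogether. Logarithms are to base $2$ unless indicated, implied constants are absolute unless indicated, and $\F_q$ is given by an irreducible polynomial over $\F_p$.

\begin{theorem}\label{thm:count}
There is a deterministic algorithm which, for any $q=p^r$, $1\le l\le n$, $S\subseteq\{1,\ldots,l\}$ and $\bt\in\F_q^S$, computes $F_q(n,S,\bt)$ and $I_q(n,S,\bt)$ in
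\[
p^{1/2}\Big(\frac{2n\log q}{l}\Big)^{O(l)}
\]
bit operations. In particular:
\begin{enumerate}
\item for fixed $l$ the cost is $p^{1/2}(n\log q)^{O_l(1)}$;
\item for each $\varepsilon>0$ and all $q\ge q_0(\varepsilon)$, the cost is at most $p^{1/2}q^{\varepsilon n}$ for every $S\subseteq\{1,\ldots,n\}$.
\end{enumerate}
\end{theorem}

Part 2 is the case $l=n$. It breaks the square-root barrier for counting primes in intervals of $\F_q[x]$, for every sufficiently large fixed $q$.

If one wants a formula valid for all $n$, then a power of $q$ is unavoidable, and the next two theorems determine which. Put $\theta=1+\lfloor\log_pl\rfloor$ and let $\zeta$ be a primitive $p^\theta$-th root of unity.

\begin{theorem}\label{thm:formula}
For every $q$ and $l\ge3$ there are $N\le10l^2q^{l-2}$ algebraic integers $\omega_1,\ldots,\omega_N$ of absolute value $\sqrt q$ such that, for all $S\subseteq\{1,\ldots,l\}$, $\bt\in\F_q^S$ and $n\ge1$,
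\begin{equation}\label{eq:formula}
F_q(n,S,\bt)=q^{n-|S|}+\frac1{q^l}\sum_{k=1}^N\upsilon_k\omega_k^n .
\end{equation}
Here the $\upsilon_k\in\Z[\zeta]$ are explicit and depend on $n$ only modulo $p^\theta$. A deterministic algorithm computes $\omega_1,\ldots,\omega_N$ in $q^{l-2}(l\log q)^{O(1)}$ bit operations.
\end{theorem}

The output is exact: the $\omega_k$ are the roots of specified conjugates of a list of polynomials over $\Z[\zeta]$. For $p>l$ and a residue class $\overline n$ modulo $p$, let $N_{\min}$ be the least $N$ for which there are $\omega_1,\ldots,\omega_N\in\mathbb C$ with the following property. For every $\bt\in\F_q^l$, the sequence $F_q(n,\bt)-q^{n-l}$, for $n\ge l$ in the class $\overline n$, is a complex linear combination of the sequences $\omega_k^n$.

\begin{theorem}\label{thm:optimal}
Fix $l\ge4$ and $r\ge1$. As $p\to\infty$ we have $N_{\min}\sim(l-1)q^{l-2}/r$, uniformly in $\overline n$.
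\end{theorem}

It is natural to hope for a version of Theorem~\ref{thm:count} which is polynomial in $l$ as well. Unless $\mathrm{FP}=\#\mathrm P$ there is none.

\begin{theorem}\label{thm:hard}
Computing $I_p(n,S,\mathbf 0)$, for a prime $p$ and a degree $n$ given in unary and $S\subseteq\{1,\ldots,p-1\}$, is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{theorem}

The idea behind Theorem~\ref{thm:count} is to treat the Hayes characters as the points of an affine space, and to sum over this space with Dwork's trace formula. The summand is the trace of the $n$-th power of a Frobenius matrix of size less than $l$. An identity used by Wan~\cite{Wan} rewrites it in terms of symmetric and exterior powers, whose dimensions are $(2n/l)^{O(l)}$. We then need a few coefficients, of very large degree, of a power series in up to $2l$ variables. We reach them through the Gauss--Manin equation, as in Lauder's deformation method~\cite{Lauder}, combined with an adaptation of Harvey's deformation recurrence~\cite{Harvey}. Weighting the variables, and enumerating the few of small weight, keeps the dependence on $l$ under control.

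In \S\ref{sec:chars} we set up the characters, and in \S\ref{sec:frob} we construct their Frobenius matrices. Theorem~\ref{thm:count} is proved in \S\ref{sec:main}. In \S\ref{sec:formulae} we prove Theorems~\ref{thm:formula} and~\ref{thm:optimal}, and observe that a conjecture of Granger holds for $p\nmid n$ but fails in general. Theorem~\ref{thm:hard} is proved in \S\ref{sec:hard}, and \S\ref{sec:final} lists what remains open.

\section{Characters and the Prescribed Traces Problem}\label{sec:chars}

\subsection{Parameterising the characters}

Let $\mathcal G$ be the group of series $g=1+g_1T+\cdots+g_lT^l$ over $\F_q$ modulo $T^{l+1}$. It has exponent $p^\theta$. Let $\cT\subseteq\mathcal G$ be defined by $g_k=t_k$ for $k\in S$. For $\xi\in\F_{q^n}$ put $\langle\xi\rangle_n=\prod_{i<n}(1-\xi^{q^i}T)$, so that $F_q(n,S,\bt)$ counts the $\xi$ with $\langle\xi\rangle_n\in\cT$.

The following description of the characters is a form of the Witt vector description in~\cite{KatzWitt}. Write $k=k'p^{e(k)}$ with $p\nmid k'$. Choose primitive $p^{e+1}$-th roots of unity $\zeta_e$ with $\zeta_{e+1}^p=\zeta_e$, regarded both as complex and as $p$-adic numbers. A hat denotes the Teichm\"uller lift, $\Tr$ the absolute trace, and $\psi=\zeta_0^{\Tr}$ the additive character of $\F_q$. Define the Newton polynomials by $\sum p_k(g)T^k=-Tg'(T)/g(T)$. Explicitly,
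\begin{equation}\label{eq:waring}
p_k(g)=\sum_{u_1+2u_2+\cdots=k}(-1)^{|u|}\,\frac{k\,(|u|-1)!}{u_1!u_2!\cdots}\,g^u,\qquad |u|=\textstyle\sum_j u_j .
\end{equation}
For $a\in\F_q^l$ set
\[
\chi_a(g)=\prod_{k=1}^l\zeta_{e(k)}^{\Tr(\hat a_k^{p^{e(k)}}p_k(\hat g))},
\]
where $\hat g$ is lifted coefficientwise.

\begin{lemma}\label{lem:chars}
The map $a\mapsto\chi_a$ is a bijection onto the characters of $\mathcal G$, and
\begin{equation}\label{eq:chixi}
\chi_a(\langle\xi\rangle_n)=\prod_k\zeta_{e(k)}^{\Tr(\hat a_k\hat\xi^{k'})}.
\end{equation}
If $a$ and $a^*$ agree in all positions beyond $k$, then for $c\in\F_q$,
\begin{equation}\label{eq:triangular}
(\chi_a/\chi_{a^*})(1+cT^k)=\psi\big(-k'c\,(a_k-a_k^*)^{p^{e(k)}}\big).
\end{equation}
\end{lemma}
\begin{proof}
Two lifts of a series to $1+T\Z_q[[T]]$ differ by a factor whose logarithm is divisible by $p$. Hence $p_k(\hat g)$ modulo $pk$ can be computed from any lift, and is additive in $g$. So $\chi_a$ is a character. The lift $\prod(1-\hat\xi^{q^i}T)$ gives~\eqref{eq:chixi}, as the trace is Frobenius invariant. For $g=1+cT^k$ we have $p_j(\hat g)=0$ for $j<k$ and $p_k(\hat g)=-k\hat c$. This gives~\eqref{eq:triangular}, and hence injectivity. \qed
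\end{proof}

The \emph{degree} of $\chi_a\ne1$ is the largest $d$ with $a_d\neq0$. Let $L(\chi,u)=\sum_f\chi(T^{\deg f}f(1/T))u^{\deg f}$, summed over monic $f$. By the work of Hayes and Weil (see~\cite[\S2]{Gorodetsky}), if $\chi$ has degree $d$ then
\[
L(\chi,u)=\prod_{j=1}^{d-1}(1-\gamma_j(\chi)u),\qquad
W_n(\chi):=\sum_{\xi\in\F_{q^n}}\chi(\langle\xi\rangle_n)=-\sum_j\gamma_j(\chi)^n,
\]
where the $\gamma_j(\chi)$ are algebraic integers of absolute value $\sqrt q$. Let $\kappa\kappa^*\equiv1\pmod{p^\theta}$. By orthogonality,
\begin{equation}\label{eq:hayes}
\#\{\xi\in\F_{q^n}\mid\langle\xi\rangle_n^\kappa\in\cT\}=q^{n-|S|}+\frac1{q^l}\sum_{\chi\ne1}\sum_{g\in\cT}\chi(g)^{-\kappa^*}W_n(\chi).
\end{equation}

For $\lambda\in\F_q^\times$ and $b\in\F_q$ define $\chi^\lambda(g)=\chi(g(\lambda T))$ and $\chi^{[b]}(g)=\chi(g(T/(1+bT)))$. The substitutions $\xi\mapsto\lambda\xi$ and $\xi\mapsto\xi-b$ give
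\begin{equation}\label{eq:affine}
W_n(\chi^\lambda)=W_n(\chi),\qquad W_n(\chi^{[b]})=\chi(1+bT)^{-n}W_n(\chi).
\end{equation}
Passing to $\chi^\lambda$ multiplies $a_k$ by $\lambda^{k'}$. We let $\mathcal A_d$ be a set of representatives of $\F_q^\times$ modulo $d$-th powers. Its size is $\gcd(d,q-1)$.

\subsection{From traces to coefficients}\label{sec:mobius}

M\"obius inversion over the subfields of $\F_{q^n}$ gives
\[
n\,I_q(n,S,\bt)=\sum_{k\mid n}\mu(k)\,\#\{\xi\in\F_{q^{n/k}}\mid\langle\xi\rangle_{n/k}^k\in\cT\}.
\]
A squarefree $k$ is $\kappa$ or $p\kappa$ with $p\nmid\kappa$. Since $g^p=1+\sum g_j^pT^{pj}$, the condition $g^p\in\cT$ is either impossible or again prescribes some coefficients of $g$. For Theorem~\ref{thm:count} it therefore suffices to evaluate~\eqref{eq:hayes} in degrees $n'\le n$.

\section{Frobenius Matrices in Families}\label{sec:frob}

This section is Dwork theory~\cite{Dwork}, with the splitting functions used for Witt characters by Liu and Wei~\cite{LiuWei}. We include proofs since we need estimates that are uniform in $p$ and $l$. Fix $2\le d\le l$ and $\alpha\in\F_q^\times$. We consider the characters $\chi_{(\bar a,\alpha)}$ of degree $d$, with $\bar a\in\F_q^{d-1}$.

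\subsection{Weights and splitting functions}

Let $v$ be the $p$-adic valuation with $v(p)=1$, and let $E(X)=\exp\sum_{i\ge0}X^{p^i}/p^i\in\Z_p[[X]]$. There is a uniformiser $\varpi_e$ of $\Q_p(\zeta_e)$ with $E(\varpi_e)=\zeta_e$. It satisfies $v(\varpi_e)=p^{-e}/(p-1)$ and $\sum_i\varpi_e^{p^i}/p^i=0$.

Put $e^*=\lfloor\log_pd\rfloor$ and $\nu=dp^{e^*}$, and choose $\rho$ with $\rho^d=\varpi_{e^*}$. Let $K=\Q_q(\rho)$, with ring of integers $\cO$. Let $\sigma$ be the Frobenius automorphism fixing $\rho$, on $K$ and its unramified extensions. For $w\in\nu^{-1}\Z$ write $\pi^w=\rho^{\nu w}$ and $\tau^w=\pi^{(p-1)w}$, so that $v(\tau^w)=w$. For a matrix $X$ write $X^{(m)}=\sigma^{m-1}(X)\cdots\sigma(X)X$.

We use variables $x,\lambda,a_1,\ldots,a_{d-1},g_1,\ldots,g_d$, with weights
\[
w(x)=w(\lambda)=\frac1d,\qquad w(a_k)=\frac{d-k}{dp^{e(k)}},\qquad w(g_k)=\frac kd .
\]
The weight of a monomial $y^u$ in these variables is written $w(u)$, and $\vartheta_y=y\,\partial/\partial y$. For real $b$, let $\cB(b)$ be the ring of series $\sum c_uy^u$ over $K$ with $v(c_u)-b\,w(u)\to\infty$, and let $v_b$ be the minimum of these quantities.

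The \emph{lift} of a finite field value $\bar y$ of a variable $y$ is $\tilde y=\pi^{w(y)}\hat y$. For $b\ge-1/(p-1)$ we may specialise any variables at lifts, and this does not decrease $v_b$. Let $\varphi$ act by $\sigma$ on $K$ and by $y\mapsto\tau^{-w(y)}y^p$ on each variable. It commutes with specialisation at lifts, and maps $\cB(1/2)$ isometrically into $\cB(-1/(2p))$.

Let $\fm=\hat c\,y^u$, with $c\in\F_q^\times$, be a monomial of weight $p^{-e}$, where $0\le e\le e^*$. Put $\fm_0=\pi^{-p^{-e}}\fm$, so that $\varphi(\fm_0)=\fm_0^p$, and define
\[
E_\fm=E(\varpi_e\fm_0),\qquad H_\fm=\sum_{i\ge0}h_i\fm_0^{p^i},\qquad h_i=\sum_{j\le i}\frac{\varpi_e^{p^j}}{p^j}=-\sum_{j>i}\frac{\varpi_e^{p^j}}{p^j}.
\]
Then $E_\fm^{\pm1}$ has coefficients in $\cO$, and $E_\fm=\exp(H_\fm-\varphi H_\fm)$. If $r\mid m$ and $\bar y$ is a point over $\F_{p^m}$, the identity $\prod_{i<m}E(X\hat z^{p^i})=E(X)^{\Tr\hat z}$ for $z\in\F_{p^m}$ gives
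\begin{equation}\label{eq:split}
E_\fm(\tilde y)^{(m)}=\zeta_e^{\Tr\fm(\hat y)}.
\end{equation}
The valuation $p^{j-e}/(p-1)-j$ of $\varpi_e^{p^j}/p^j$ strictly decreases for $j\le e$ and strictly increases for $j\ge e+1$. Hence $p^ih_i\pi^{-p^{i-e}}$ has valuation exactly $\max(0,p^{i-e}-1)$. Thus
\begin{equation}\label{eq:Hbound}
\text{a term of weight $w$ in $\vartheta_yH_\fm$ has coefficient of valuation at least }\max(0,w-1).
\end{equation}

We use Dwork's trace formula in the following form.

\begin{lemma}\label{lem:trace}
Let $C=\sum C_uy^u$ be a square matrix over $\cB(-1/(2p))$ in $s$ variables, with $v_{-1/(2p)}(C)\ge0$. Let $\cM$ have blocks $\cM_{u,u'}=\tau^{w(u)}C_{pu-u'}$ for $u,u'\in\mathbb N^s$. Then $v(\cM_{u,u'})\ge w(u)/2$, and for $r\mid m$,
\[
\sum_{\bar y\in(\F_{p^m}^\times)^s}\tr C(\tilde y)^{(m)}=(p^m-1)^s\tr\cM^{(m)}.
\]
\end{lemma}
\begin{proof}
We have $v(\cM_{u,u'})\ge w(u)-w(pu-u')/(2p)\ge w(u)/2$. Expand $C(\tilde y)^{(m)}$, taking the exponent $z_i$ from the factor $\sigma^i(C(\tilde y))$. The sum over $\bar y$ retains the terms with $\sum p^iz_i=(p^m-1)u_0$ for some $u_0\in\mathbb N^s$. These correspond to the sequences $u_0,\ldots,u_m=u_0$ in $\mathbb N^s$ with $z_i=pu_{i+1}-u_i$. For such a term $\prod_i\pi^{w(z_i)}=\prod_{i<m}\tau^{w(u_i)}$. \qed
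\end{proof}

\subsection{The Frobenius matrix}

The monomials $\fm_k=a_kx^{k'}$ for $k<d$, and $\fm_d=\hat\alpha x^{d'}$, have weight $p^{-e(k)}$. Put $\Theta=\prod E_{\fm_k}$, $H=\sum H_{\fm_k}$ and $\nabla_y=\vartheta_y+\vartheta_yH$. The operators $\nabla_y$ commute. In this subsection the variables are $x$ and the $a_k$, and $\cB_0(b)\subset\cB(b)$ consists of the series not involving $x$.

\begin{lemma}\label{lem:division}
For $0<b<1$ the operator $\nabla_x$ is injective on $\cB(b)$, and
\[
x\cB(b)=\bigoplus_{i=1}^{d-1}x^i\cB_0(b)\ \oplus\ \nabla_x\cB(b).
\]
The projection $\red$ onto the first $d-1$ summands does not decrease $v_b$. The same holds after specialising any of the $a_k$ at lifts.
\end{lemma}
\begin{proof}
Let $Q$ be the part of $\vartheta_xH$ of weight $1$. It is a polynomial over $\cO$, divisible by $x$, of degree $d$ in $x$. Its leading coefficient is a unit since $p\nmid d'$. So $v_b(Q)=-b$, and this is attained by the leading term. By Weierstrass division, each $F\in x\cB(b)$ is uniquely $F_0+QF_1$ with $F_0\in\bigoplus_{i=1}^{d-1}x^i\cB_0(b)$, and $v_b(F)=\min(v_b(F_0),v_b(F_1)-b)$.

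The other terms of $\vartheta_xH$ have weight at most $1/p$ or at least $p$. So by~\eqref{eq:Hbound},
\[
v_b((\nabla_x-Q)F_1)\ge v_b(F_1)-b+\min(b/2,1-b).
\]
Replacing $F$ by $F-F_0-\nabla_xF_1$ and iterating gives the decomposition, and the same inequality gives its uniqueness. All these estimates survive specialisation. \qed
\end{proof}

\begin{proposition}\label{prop:frob}
There are $(d-1)\times(d-1)$ matrices $A$ and $G_y$, for $y\in\{a_1,\ldots,a_{d-1}\}$, of power series in the $a_k$, with the following properties.
\begin{enumerate}
\item $A$ has entries in $\cB_0(-1/(2p))$ and $v_{-1/(2p)}(A)\ge0$. For all $\bar a\in\F_q^{d-1}$ and $n\ge1$,
\[
W_n(\chi_{(\bar a,\alpha)})=-\tr\big(A(\tilde a)^{(r)}\big)^n.
\]
\item $G_y$ is divisible by $y$, and its coefficients of weight $w$ have valuation at least $\max(0,w-2)$.
\item The system $\vartheta_yY=YG_y$ is integrable, and $\vartheta_yA=AG_y-p\,\varphi(G_y)A$.
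\end{enumerate}
\end{proposition}
\begin{proof}
Define $G_y$ by $\red(x^j\vartheta_yH)=\sum_i(G_y)_{ij}x^i$. It is divisible by $y$ because $\vartheta_yH$ is. By~\eqref{eq:Hbound} and Lemma~\ref{lem:division} we have $v_b(G_y)\ge-2b$ for every $0<b<1$, which gives part 2. The system is integrable because the $\nabla_y$ commute.

Let $\varphi_a$ act as $\varphi$ on $K$ and on the $a_k$, and fix $x$. Put $\nabla'_y=\vartheta_y+\vartheta_y\varphi_aH$. Let $\cB'$ be defined like $\cB(b)$, with $b=-1/(2p)$ for the $a_k$ and $b=1/2$ for $x$, and call its valuation $v'$. As $\varphi_a$ maps $\cB(1/2)$ isometrically into $\cB'$, the proof of Lemma~\ref{lem:division} applies to $\nabla'_x$ on $\cB'$. Call the projection $\red'$.

Let $\Psi$ be the operator, linear over series in the $a_k$, which sends $x^{pi}$ to $\tau^{i/d}x^i$ and the other powers of $x$ to $0$. It maps $\cB(-1/(2p))$ to $\cB'$ without decreasing valuations. So $U(F)=\Psi(\Theta F)$ maps $\cB(1/2)$ to $\cB'$, and $v'(Ux^j)\ge0$. Define $A$ by $\red'(Ux^j)=\sum_iA_{ij}x^i$. Then $v_{-1/(2p)}(A)\ge0$.

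From $\vartheta_y\Theta=\Theta\,\vartheta_y(H-\varphi H)$ we get
\[
U\nabla_x=p\nabla'_xU,\qquad U\nabla_{a_k}=\nabla'_{a_k}U .
\]
The matrix of $\nabla'_{a_k}$ modulo the image of $\nabla'_x$ is $p\varphi(G_{a_k})$. Applying the second relation to $x^j$ therefore gives part 3.

Finally, specialise at $\tilde a$. Then $U$ is a completely continuous operator on the space $\cB(1/2)$ in $x$ alone, and its matrix is the matrix $\cM$ of Lemma~\ref{lem:trace} for $C=\Theta(\tilde a,x)$. Put $\mathcal U=U^{(r)}$. By~\eqref{eq:chixi} and~\eqref{eq:split},
\[
(q^n-1)\tr\mathcal U^n=W_n(\chi_{(\bar a,\alpha)})-1.
\]
Now $\mathcal U$ is the identity modulo $x$, satisfies $\mathcal U\nabla_x=q\nabla_x\mathcal U$, and acts as $A(\tilde a)^{(r)}$ on $x\cB(1/2)/\nabla_x\cB(1/2)$. Hence $\tr\mathcal U^n=1+q^n\tr\mathcal U^n+\tr(A(\tilde a)^{(r)})^n$, and part 1 follows. \qed
\end{proof}

\subsubsection{Computing the matrices.}
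The iteration in Lemma~\ref{lem:division} uses only ring operations in $\cO$, and each round increases $v_{1/2}$ by at least $1/4$. Modulo $p^P$ the series $\vartheta_yH$ are polynomials of weight at most $P+1$. So $G_y$ modulo $p^P$ is found by $O(P)$ divisions per column, on polynomials of weight $O(P)$, and we may specialise variables beforehand.

The coefficient of $x^i$ in $Ux^j$ is $\tau^{i/d}\Theta_{pi-j}$, where $\Theta_k$ is the coefficient of $x^k$ in $\Theta$. Hence $A(\tilde a)$ modulo $p^P$ is found in the same way from the values $\Theta_{pi-j}(\tilde a)$ with $i<dP$. In particular it can be computed in $(pdrP)^{O(1)}$ bit operations.

\section{The Main Algorithm}\label{sec:main}

\subsection{Extracting one coefficient}

We use the baby-step/giant-step method of~\cite{CC}; see also~\cite{BGS}. If $B(X)$ is a polynomial matrix over a commutative ring, with size and degree at most $\mathcal N$, it computes $B(J)\cdots B(1)$ in $\tilde O(J^{1/2})\mathcal N^{O(1)}$ ring operations. The next lemma reduces a multivariate differential system to such a product. As in~\cite{Harvey}, it does so by adding a diagonal term of high degree, and needs no smoothness hypothesis.

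\begin{lemma}\label{lem:coeff}
Let $0<\epsilon\le1$. Let $\Phi=\sum\Phi_uy^u$ be an $R\times R$ matrix over $K[[y_1,\ldots,y_s]]$ with $\Phi(0)=1$ and $\vartheta_{y_k}\Phi=\Gamma_k\Phi$ for all $k$. Suppose that $\Gamma_k(0)=0$, and that the coefficients of degree $j$ in $\Gamma_k$ have valuation at least $\max(0,\epsilon j-2)$. Let $P\ge s\ge1$ and put $\mathcal N=R\binom{\lceil P/\epsilon\rceil+s}{s}$.

For each $m\in\mathbb N^s$ there is an integer $c_m$ with $v(c_m)\le2|m|/(p-1)$ such that $c_m\Phi_m$ is integral. Both $c_m$ and $c_m\Phi_m$ can be computed modulo $p^P$, from the $\Gamma_k$ modulo $p^P$, in $\tilde O(1+|m|^{1/2})\mathcal N^{O(1)}$ ring operations.
\end{lemma}
\begin{proof}
Choose an integer $D$ prime to $p$ with $4/\epsilon\le D\le6/\epsilon$. Call $y^u$ \emph{reduced} if all $u_k<D$. We work with row vectors $F\in K[y]^R[[z]]$. Let $\mathsf R_0$ be the $K[[z]]$-linear projection onto the span of the reduced monomials given by the rules $y^uy_k^D\mapsto(m_k-u_k)y^u$. It kills the image of each $\vartheta_{y_k}-m_k+y_k^D$. Hence $\mathsf R(F)=\mathsf R_0(F\,\Phi(zy))$ is unchanged by the rewriting rules
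\begin{equation}\label{eq:rewrite}
y_k^DF\ \longmapsto\ (m_k-\vartheta_{y_k})F-F\,\Gamma_k(zy).
\end{equation}

Let $F_1,\ldots,F_{RD^s}$ be the products of the reduced monomials with the unit vectors. Let $V(z)=\sum V_jz^j$ be the square matrix whose rows are the $\mathsf R(F_i)$, written in this basis. Then $V_0=1$, and
\[
z\frac{d}{dz}\mathsf R(F_i)=\mathsf R\Big(F_i\sum_k\Gamma_k(zy)\Big).
\]
Rewrite the argument on the right using~\eqref{eq:rewrite}. Each step either lowers the degree in $y$ or raises the degree in $z$, so the process converges $z$-adically. It gives $zV'=BV$, where $B=\sum_{i\ge1}B_iz^i$ has coefficients in $\cO$.

To bound the cost, give the term $cy^uz^j$ the value $v(c)-\epsilon|u|$. Initially all values are at least $-2-6s$, and each application of~\eqref{eq:rewrite} increases the value by at least $\epsilon D-2\ge2$. Modulo $p^P$ the process therefore ends after $O(P)$ rounds. Every surviving term has $|u|=O(P/\epsilon)$ and $j=O(P^2/\epsilon)$. So $B$ is a polynomial modulo $p^P$, and its size, its degree and the cost of finding it are all $\mathcal N^{O(1)}$. The matrices $j!\,V_j$ satisfy
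\[
j!\,V_j=\sum_{i\ge1}(j-1)(j-2)\cdots(j-i+1)\,B_i\cdot(j-i)!\,V_{j-i}.
\]
They are therefore integral, and the baby-step/giant-step method gives $|m|!\,V_{|m|}$ modulo $p^P$ within the stated bound.

Write $m=m^0+Dj$ with $y^{m^0}$ reduced. Then $\mathsf R_0$ sends $y^{m^0+Di}$ to
\[
y^{m^0}\prod_kD^{i_k}j_k(j_k-1)\cdots(j_k-i_k+1),
\]
which is zero unless $i_k\le j_k$ for all $k$. Among the monomials of degree $|m|$, only $y^m$ can therefore contribute to $y^{m^0}$. So the block of $V_{|m|}$ indexed by the monomials $1$ and $y^{m^0}$ is $\Phi_m\prod_kD^{j_k}j_k!$. Take $c_m=|m|!\prod_kD^{j_k}j_k!$, which is computed by the same method. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

By \S\ref{sec:mobius} it suffices to compute, for $n'\le n$ and $2\le d\le l$,
\[
\Sigma_d=\sum_{\deg\chi=d}\ \sum_{g\in\cT_d}\chi(g)^{-\kappa^*}W_{n'}(\chi),
\]
where $\cT_d$ is the image of $\cT$ modulo $T^{d+1}$. The fibres of $\cT\to\cT_d$ have equal size, and characters of degree $1$ contribute nothing. The sum $\Sigma_d$ is Galois invariant, so it is a rational integer, and $|\Sigma_d|\le q^{3n}$. It is thus enough to find it modulo $p^M$ with $M=3nr+2$. Put $\Lambda=\lceil\log q\rceil$, and call a quantity \emph{small} if it is $(2n\Lambda/l)^{O(l)}$. In particular $n$, $\Lambda$ and $2^l$ are small.

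\medskip\noindent\emph{Step 1: a sum of traces over affine space.}
We first find $\mathcal A_d$. For each prime $\ell\mid\gcd(d,q-1)$, repeated extraction of $\ell$-th roots of unity's $\ell$-th roots yields a generator of the Sylow $\ell$-subgroup of $\F_q^\times$. With deterministic factoring~\cite{Berlekamp,Shoup} this costs $p^{1/2}(d\Lambda)^{O(1)}$.

Each character of degree $d$ equals $\chi_{(\bar a,\alpha)}^\lambda$ for exactly $|\mathcal A_d|$ triples $(\alpha,\bar a,\lambda)$ with $\alpha\in\mathcal A_d$, and $|\mathcal A_d|$ is prime to $p$. By~\eqref{eq:affine}, it remains to compute for each $\alpha$ the sum of
\begin{equation}\label{eq:summand}
\chi_{(\bar a,\alpha)}(g)^{-\kappa^*}\,W_{n'}(\chi_{(\bar a,\alpha)})
\end{equation}
over $\bar a\in\F_q^{d-1}$, $\lambda\in\F_q^\times$ and $g_k\in\F_q$ for $k\le d$, $k\notin S$. Here $g_k=t_k\lambda^k$ for $k\in S$. Let $y$ denote this collection of at most $2d$ variables.

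Consider a term $c\,g^u$ of~\eqref{eq:waring}. Put $e=e(k)$, and let $p^i$ exactly divide $\gcd(u)$, so that $i\le e$. Since $u_j(|u|-1)!/(u_1!u_2!\cdots)$ is an integer for each $j$, the coefficient $c$ is divisible by $k/\gcd(u)$, and hence by $p^{e-i}$. The term therefore contributes to $\chi_{(\bar a,\alpha)}(g)$ the factor
\[
\zeta_i^{\,cp^{i-e}\Tr\fm(\hat y)},\qquad \fm=a_k^{p^{e-i}}g^{u/p^i}.
\]
In $\fm$ we read $\hat\alpha$ for $a_d$ and $\hat t_j\lambda^j$ for $g_j$ when $j\in S$, and we drop $\fm$ if it vanishes. This monomial has weight $p^{-i}$. By~\eqref{eq:split}, the first factor of~\eqref{eq:summand} is $\Omega(\tilde y)^{(r)}$, where $\Omega$ is a product of $2^{O(d)}$ integer powers of series $E_\fm$. Thus $\Omega$ is integral, and $\Omega=\exp(H_\Omega-\varphi H_\Omega)$, where $H_\Omega$ is an integer combination of the $H_\fm$.

For the second factor we use Proposition~\ref{prop:frob} and the Newton identity
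\[
\tr X^{n'}=\sum_{i=0}^{\min(n',d-1)}(-1)^i(n'-i)\tr\varrho_i(X),\qquad\varrho_i=\operatorname{Sym}^{n'-i}\otimes\textstyle\bigwedge^i .
\]
The dimension $R\le2^l\binom{n+l}{l}$ of $\varrho_i$ is small. We are reduced to computing $\sum_{\bar y}\tr C(\tilde y)^{(r)}$ modulo $p^M$, where $C=\Omega\,\varrho_i(A)$. Note that $v_{-1/(2p)}(C)\ge0$.

For each variable $y_k$ put $\Gamma_k=\vartheta_{y_k}H_\Omega+\mathrm d\varrho_i(G_{y_k})$, where $\mathrm d\varrho_i$ is the Lie algebra representation, and $G_{y_k}=0$ unless $y_k$ is one of the $a_j$. By~\eqref{eq:Hbound}, the $\Gamma_k$ have the properties in part 2 of Proposition~\ref{prop:frob}. They define an integrable system, and
\begin{equation}\label{eq:ode}
\vartheta_{y_k}C=C\,\Gamma_k-p\,\varphi(\Gamma_k)\,C.
\end{equation}

\medskip\noindent\emph{Step 2: removing the variables of small weight.}
Put $\epsilon=\Lambda^{-2}$ and call a variable \emph{light} if its weight is less than $\epsilon$. If $a_k$ is light then $d-k<d/\Lambda$ or $p^{e(k)}>\Lambda$. If $g_k$ is light then $k<d/\Lambda$, and if $\lambda$ is light then $1<d/\Lambda$. There are therefore at most $4d/\Lambda$ light variables. We enumerate their values, of which there are at most $q^{4d/\Lambda}\le16^d$, and specialise them at the lifts. We also enumerate the at most $4^d$ choices of which other variables vanish.

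We are left with sums over $(\F_q^\times)^s$, where $s\le2l$ and all variables have weight at least $\epsilon$. The bound on $C$, integrability and~\eqref{eq:ode} persist under specialisation. The coefficients of degree $j$ in $\Gamma_k$ now have valuation at least $\max(0,\epsilon j-2)$. If $s=0$, only the matrix $C(0)$ in Step 4 is needed.

\medskip\noindent\emph{Step 3: the entries of the Dwork matrix.}
By Lemma~\ref{lem:trace} we need $\tr\cM^{(r)}$ modulo $p^M$, and we may restrict $\cM$ to indices of weight less than $2M$. These satisfy $|u|\le2M/\epsilon$, so their number is small.

Let $\Phi$ be the formal solution of $\vartheta_{y_k}\Phi=\Phi\,\Gamma_k$ with $\Phi(0)=1$. By~\eqref{eq:ode}, all derivatives of $\varphi(\Phi)C\Phi^{-1}$ vanish. So $C=\varphi(\Phi^{-1})C(0)\Phi$, that is,
\begin{equation}\label{eq:entries}
C_{pu-u'}=\sum_{u''\le u}\tau^{-w(u'')}\,\sigma\big((\Phi^{-1})_{u''}\big)\,C(0)\,\Phi_{pu-u'-pu''}.
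\end{equation}
This sum has a small number of terms. Lemma~\ref{lem:coeff} applies to $\Phi^{-1}$ and to the transpose of $\Phi$. The exponents $m$ that occur have $|m|\le2pM/\epsilon$, so $v(c_m)=O(M/\epsilon)$. Consequently every factor in~\eqref{eq:entries} has valuation at least $-O(M/\epsilon)$, and a working precision $P=O(M/\epsilon)$ suffices.

With this $P$ the number $\mathcal N$ of Lemma~\ref{lem:coeff} is small, since $P/\epsilon=O(n\Lambda^5)$ and $s\le2l$. The $\Gamma_k$ modulo $p^P$ are found as at the end of \S\ref{sec:frob}, from polynomials of weight $O(P)$. These have a small number of terms. Given $C(0)$, the whole computation thus takes $p^{1/2}$ times a small number of ring operations modulo $p^P$.

\medskip\noindent\emph{Step 4: the initial value and the cost of arithmetic.}
Suppose first that $p\le2^l$. Then $[K:\Q_p]\le rpl^2$ is small, and so is the cost of a ring operation. The matrix $C(0)$ is the value of $\Omega\varrho_i(A)$ at the lift of a point, and it is computed directly in small time by \S\ref{sec:frob}.

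Now suppose that $p>2^l$. Then $e^*=0$, $\pi=\varpi_0$, and no variable is light. The number $\tau=\pi^{p-1}$ is the unique root of valuation $1$ of $\sum_ip^{-i}X^{(p^i-1)/(p-1)}$. It lies in $\Z_p$ and is found by Newton iteration. We have $E_\fm=E(\fm)$, and the coefficients $h_i\pi^{-p^i}$ of $H_\fm$ lie in $\Q_p$. Hence all the quantities above lie in $\Q_q(\tau^{1/d})$, which has degree $rd$ over $\Q_p$, and ring operations again have small cost.

In this case $C(0)=\varrho_i(A(0))$ and $\Theta(0,x)=E(\hat\alpha x^d)$. So we need a small number of coefficients of $E(X)$, of index $O(pP)$. By the identity $E(X)=e^XE(X^p)^{1/p}$, each is a sum of $O(P)$ terms $c/k!$. Here $k=O(pP)$, and $c$ is one of the first $O(P)$ coefficients of $E(X)^{1/p}$. The denominators have valuation $O(P)$, and the baby-step/giant-step method finds the factorials modulo $p^{O(P)}$ in $p^{1/2}$ times small time.

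The total cost is $p^{1/2}$ times a small quantity, as claimed. \qed

\section{The Shortest Formulae}\label{sec:formulae}

\subsection{Proof of Theorem~\ref{thm:formula}}

We use the affine symmetry~\eqref{eq:affine}. The only delicate case is $p\mid d-1$, where translation does not remove the second highest coefficient.

\begin{lemma}\label{lem:slice}
For each $d\ge2$ there is an explicit set $X_d$ of at most $5dq^{d-2}$ characters of degree $d$ which meets every orbit of the operations $\chi\mapsto\chi^\lambda$ and $\chi\mapsto\chi^{[b]}$ on the characters of degree $d$.
\end{lemma}
\begin{proof}
By scaling we may assume that $a_d\in\mathcal A_d$. Write $\chi(1+yT^d)=\psi(\beta y)$, so that $\beta\ne0$. The substitution $T\mapsto T/(1+bT)$ multiplies $1+cT^{d-1}$ by $1-(d-1)bcT^d$ modulo $T^{d+1}$. By~\eqref{eq:triangular}, passing to $\chi^{[b]}$ fixes $a_d$. If $p\nmid d-1$, it lets us choose $a_{d-1}=0$, and we take $X_d=\{\chi_a\mid a_d\in\mathcal A_d,\ a_{d-1}=0\}$.

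If $p\mid d-1$, then $d\ge3$ and $a_{d-1}$ is also fixed. Write $\chi(1+y'T^{d-1}+yT^d)=\psi(\beta'y'+\beta y)$. For given $a_d$, the element $\beta'$ is an injective function of $a_{d-1}$. Let $\delta=1$ if $d=3$, in which case $p=2$, and let $\delta=0$ otherwise. The substitution multiplies $1+cT^{d-2}$ by
\[
1+bcT^{d-1}+\Big(\tbinom{d-1}2b^2c+\delta bc^2\Big)T^d .
\]
By~\eqref{eq:triangular} it adds
\[
\phi(b)=\beta'b+\tbinom{d-1}2\beta b^2+\delta(\beta b)^{1/2}
\]
to $a_{d-2}$. The map $\phi$ is additive, since the binomial coefficient vanishes for odd $p$. If $\beta'\ne0$ its kernel has at most $4$ elements. Letting $a_{d-2}$ run through representatives of its cokernel leaves at most $4(q-1)+q$ pairs $(a_{d-1},a_{d-2})$ for each $a_d$. \qed
\end{proof}

Let the $\omega_k$ be the numbers $\gamma_j(\chi_0)$ for $\chi_0\in X_d$ and $2\le d\le l$. Their number is at most $\sum_d5d(d-1)q^{d-2}\le10l^2q^{l-2}$. Assign to each $\chi$ of degree $d$ a representative $\chi_0\in X_d$. By~\eqref{eq:affine}, $W_n(\chi)=\varepsilon_\chi^nW_n(\chi_0)$ for an explicit $p^\theta$-th root of unity $\varepsilon_\chi$. Then~\eqref{eq:hayes} gives~\eqref{eq:formula}, the coefficient of $\gamma_j(\chi_0)^n$ being
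\[
\upsilon=-\sum_{\chi\mapsto\chi_0}\varepsilon_\chi^n\sum_{g\in\cT}\overline{\chi(g)}.
\]

It remains to compute the polynomials $L(\chi_0,u)$. Suppose that $p\le l$. By Proposition~\ref{prop:frob} each of them is $\det(1-uA(\tilde a)^{(r)})$. Its coefficients are sums of at most $q^d$ roots of unity in $\Z[\zeta]$, so they are determined modulo $p^{O(dr)}$. By \S\ref{sec:frob} each polynomial costs $(lr)^{O(1)}$ bit operations.

Suppose that $p>l$. The case $d=2$ involves at most two Gauss sums, so let $d\ge3$. The coefficient of $u^j$ is
\[
c_j(a)=\sum_{g_1,\ldots,g_j\in\F_q}\psi\Big(\sum_ka_kp_k(g_1,\ldots,g_j,0,\ldots,0)\Big).
\]
For $j\le d-2$ this has at most $q^{d-2}$ terms. For $j=d-1$ we use $a_{d-1}=0$. The variable $g_{d-1}$ then occurs only in the term $d\,a_dg_1g_{d-1}$, so summing over it forces $g_1=0$ and leaves $q^{d-3}$ terms. For each $a_d\in\mathcal A_d$, therefore, $c_j$ is the Fourier transform on $\F_q^{d-2}$ of a function that can be tabulated in $O(q^{d-2})$ steps. Fast Fourier transforms give all the $c_j(a)$ as complex numbers, to $O(d\log q)$ bits, within the stated time.

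To make these values exact, note that the conjugates of $c_j(a)$ are the $c_j(za)$ with $z\in\F_p^\times$. A scaling, read from a table of discrete logarithms, moves $za$ back into $X_d$. Also $c_j(0)=q^j$. One inverse Fourier transform of length $p$ now gives the multiplicity of each $p$-th root of unity in $c_j(a)$.

This is needed only once for each orbit of $(z,\lambda)\in\F_p^\times\times\F_q^\times$. If $a_k\neq0$ for some $k<d$, then the stabiliser of $a$ has order at most $d$. So there are at most $dq^{d-2}/(p-1)+d$ orbits, and the total cost is $q^{l-2}(l\log q)^{O(1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

The strategy, playing Galois conjugation against monodromy, goes back to Fisher's work on Kloosterman sums~\cite{Fisher}. In this subsection $p$ is large in terms of $l$ and $r$, and implied constants may depend on $l$ and $r$.

By~\eqref{eq:chixi}, the sums $W_n(\chi_a)$ are the exponential sums of the polynomial $f=\sum a_kx^k$. Adding a constant to $f$ multiplies its numbers $\gamma_j(f)$ by a $p$-th root of unity. So in place of the characters of degree $l$ we may use the set $\mathcal P$ of the $(q-1)q^{l-1}$ polynomials of degree $l$ whose critical values sum to zero. Let $\mathcal H$ be the group of order $rq(q-1)$ generated by the affine substitutions and by the Frobenius map $f\mapsto f^\sigma$ on coefficients. It acts on $\mathcal P$ and preserves the $\gamma_j(f)$. Call $f\in\mathcal P$ \emph{good} if:
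\begin{enumerate}
\item[(i)] it has $l-1$ distinct critical values, and $v_1+v_2=v_3+v_4$ holds among them only when $\{v_1,v_2\}=\{v_3,v_4\}$;
\item[(ii)] the only relation $f^{\sigma^i}(x)=\pm f(cx+b)$, with $0\le i<r$ and $b,c\in\overline{\F}_q$, is $i=b=0$, $c=1$ with the plus sign.
\end{enumerate}

All but a proportion $O(1/p)$ of $\mathcal P$ is good. Indeed, (i) holds for a generic complex polynomial, so it fails only on a fixed hypersurface. For (ii), translate so that $a_{l-1}=0$, which forces $b=0$, and assume $a_1a_2\neq0$. This is where $l\ge4$ first enters. A relation gives $c=\pm a_1^{p^i-1}$ and $a_2^{p^i-1}=\pm c^2$, with equal signs. For $i=0$ only the trivial relation results. For $i>0$ there are at most $2q/p$ values of $a_2$ for each $a_1$.

Good orbits are free, and every orbit has at least $q(q-1)/l$ elements. So there are $(1+o(1))q^{l-2}/r$ good orbits and $o(q^{l-2})$ others. By Lemma~\ref{lem:slice}, the characters of degree less than $l$ give $O(q^{l-3})$ values of $\gamma_j^p$. One $\omega_k$ for each value of $\gamma_j^p$ is enough, which proves the upper bound. For the lower bound we need the following.

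\begin{lemma}\label{lem:distinct}
As $f$ runs through representatives of the good orbits and $1\le j\le l-1$, the numbers $\gamma_j(f)^p$ are distinct.
\end{lemma}
\begin{proof}
Let $\cF_f$ be the $\ell$-adic sheaf on $\mathbb G_m$ given by the Fourier transform of $f_*\overline\Q_\ell/\overline\Q_\ell$. Its Frobenius eigenvalues at $z$ are the $\gamma_j(zf)$. We use the following results of Katz~\cite[Theorems 7.9.4, 7.9.6 and \S7.10]{Katz}; see also~\cite{KS}. For large $p$ and $f$ satisfying (i), $\cF_f$ is lisse of rank $l-1$, pure of weight $1$, and tame at $0$. At $\infty$ it is the sum over the critical values $v$ of $\cL_{\psi(vz)}\otimes\cL_\eta$, where $\eta$ is the quadratic character. Its geometric monodromy group contains $\mathrm{SL}_{l-1}$.

Suppose that $f_1,f_2$ are good and that $\cF_{f_1}\cong\cF_{f_2}\otimes\cL$ geometrically, with $\cL$ of rank one. Then $\cL$ is tame at $0$, and equals some $\cL_{\psi(cz)}$ at $\infty$. The two sets of critical values differ by the translation $c$, and both sum to zero, so $c=0$. Hence $\cL$ is geometrically trivial. By Fourier inversion, the covers $f_1$ and $f_2$ have isomorphic permutation representations. Their monodromy is the symmetric group, and an automorphism of that group which preserves transpositions is inner. So the covers are isomorphic, and $f_1(x)=f_2(cx+b)$ for some $b,c\in\overline\F_q$. By (ii), $b$ and $c$ are unique, and so lie in $\F_q$.

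The dual of $\cF_f$ is geometrically $\cF_{-f}$. The Goursat--Kolchin--Ribet criterion~\cite[Proposition 1.8.2]{Katz} therefore shows that the $r$ sheaves $\cF_{f^{\sigma^i}}$ have joint geometric monodromy containing $\mathrm{SL}_{l-1}^r$. If $f^*$ is good and not in the orbit of $f$ or $-f$, then the $2r$ sheaves attached to $f$ and $f^*$ have joint monodromy containing $\mathrm{SL}_{l-1}^{2r}$.

Now suppose that $\gamma_i(f)=\varepsilon\gamma_j(f^*)$ with $\varepsilon^p=1$. There are three cases to exclude: $f^*$ is not in the orbit of $\pm f$; $f^*=-f$; and $f^*=f$ with $i\neq j$. Galois conjugation gives a relation of the same kind between $zf$ and $zf^*$, with $\varepsilon^z$ in place of $\varepsilon$, for every $z\in\F_p^\times$. Let $X_z$ and $Y_z$ be the unitarised Frobenius classes of $\cF_f$ and $\cF_{f^*}$ over $\F_q$ at $z$. In the three cases, respectively, let $Z$ be the following function of $h\in U(1)$ and of the eigenvalues $x_i,y_j$ of unitary matrices $X,Y$:
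\[
\prod_{i,j}|1-hx_i/y_j|^2,\qquad\prod_{i,j}|1-hx_ix_j|^2,\qquad\prod_{i\ne j}|1-hx_i/x_j|^2 .
\]
Then $Z$ vanishes at $(\varepsilon^{-z},X_z,Y_z)$ for all $z\in\F_p^\times$. It is a virtual character of $U(1)\times U(l-1)^m$, where $m=2$ in the first case and $m=1$ in the others.

Write $Z=Z_0+Z_1$, where $Z_0$ consists of the constituents that are trivial on $SU(l-1)^m$. Then $Z_0$ is the average of $Z$ over cosets of $SU(l-1)^m$. As $l-1\ge3$, the function $Z$ vanishes identically on no coset. By compactness, $Z_0$ is bounded below by a positive constant depending only on $l$.

Consider an irreducible constituent $h^k\varrho$ of $Z_1$. The function $z\mapsto\tr\varrho(X_z,Y_z)$ on $\F_p^\times$ is the trace function of the tensor induction from $\F_q$ to $\F_p$ of the sheaf associated with $\varrho$; see~\cite{FuWan}. Geometrically this is the tensor product of the $r$ conjugate sheaves. By the monodromy computation it has no rank one subquotient, so it has no coinvariants after twisting by the Artin--Schreier sheaf of $z\mapsto\varepsilon^{-kz}$. It has bounded rank, weight $0$, and slopes at most $1$. By Deligne's theorem~\cite{Deligne}, the average of $Z_1$ over $z\in\F_p^\times$ is $O(p^{-1/2})$. For large $p$ this contradicts $Z_0+Z_1=0$. \qed
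\end{proof}

Take $\omega_1,\ldots,\omega_N$ as in the definition of $N_{\min}$. By Fourier inversion on $\mathcal G$, each $W_n(\chi)$ with $\chi\neq1$ is a linear combination of the $\omega_k^n$ for $n\ge l$ in the class $\overline n$. Geometric progressions with distinct ratios are linearly independent. So by Lemma~\ref{lem:distinct}, each $\gamma_j(f)^p$ with $f$ good is one of the $\omega_k^p$. Hence $N\ge(1-o(1))(l-1)q^{l-2}/r$. \qed

\subsection{A remark on integer coefficients}

Granger~\cite[Conjecture 1]{Granger} conjectured that, on each class $n\equiv\overline n\pmod{p^\theta}$, a formula such as~\eqref{eq:formula} holds with rational integer coefficients, up to a common power of $q$. For $p\nmid\overline n$ this follows from Theorem~\ref{thm:formula}. Each $\upsilon_k$ is an integer combination of the numbers $\zeta^{i\overline n}$, so one may use the $p^\theta N$ Weil numbers $\zeta^i\omega_k$.

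For $p\mid\overline n$ the conjecture is false, as the case $l=2$ treated by Kuz'min already shows. Let $q=p$ be odd, and put $\mathfrak g=\sum_x\psi(x^2)$. For $p\mid n$ and $a_2\neq0$ we have $W_n(\chi_a)=-(-\eta(a_2)\mathfrak g)^n$, and~\eqref{eq:hayes} gives
\[
F_p(n,(0,2))=p^{n-2}+\frac{1+\mathfrak g}{2p}\,\mathfrak g^n+\frac{1-\mathfrak g}{2p}\,(-\mathfrak g)^n .
\]
In any representation of this sequence as an exponential sum, the coefficients of the $\omega^n$ with $\omega^p=\mathfrak g^p$ must add up to $(1+\mathfrak g)/(2p)$, which is irrational.

\section{Hardness for Arbitrary Positions}\label{sec:hard}

\noindent\emph{Proof of Theorem~\ref{thm:hard}.}
We reduce from counting the independent sets of a graph, which is $\#$P-complete~\cite{PB}. Let the graph have vertices $1,\ldots,h$ and edge set $\mathcal E\neq\emptyset$. The plan is to encode it in the leading $p$-adic term of an exponential sum, and to isolate that term by varying $n$.

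Put $Z=3h^3$ and $z_i=Z+i+2hi^2$, so that $Z<z_i\le2Z$. The sum $z_i+z_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. Take a prime $p=3s+1$ with $s\ge20Z$, and put
\[
D=\{s+z_i\mid1\le i\le h\}\cup\{s-z_i-z_j\mid ij\in\mathcal E\}\subset[0.8s,1.1s].
\]
Let $l=\max D$, $k_0=\lceil l/2\rceil$ and $S=\{1,\ldots,k_0\}\cup D$. Three elements of $S$ have sum $p-1$ exactly when they are $s+z_i$, $s+z_j$ and $s-z_i-z_j$ for an edge $ij$. So for $f=\sum_{k\in S}a_kx^k$, the coefficient of $x^{p-1}$ in $f^3/6$ is
\[
Q(a)=\sum_{ij\in\mathcal E}a_{s-z_i-z_j}\,a_{s+z_i}\,a_{s+z_j}.
\]
The number $N_Q$ of $a\in\F_p^S$ with $Q(a)\ne0$ is
\begin{equation}\label{eq:NQ}
N_Q=p^{k_0+|\mathcal E|-1}(p-1)\Big(p^h-\sum_{J\text{ independent}}(p-1)^{|J|}\Big).
\end{equation}

If $g_1=\cdots=g_{k_0}=0$ then $p_k(g)=-kg_k$ for all $k\le l$. So for $\bt=\mathbf0$ the set $\cT$ is the subgroup defined by $p_k=0$ for $k\in S$, and
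\begin{equation}\label{eq:powersums}
\sum_{0\ne a\in\F_p^S}\ \sum_j\gamma_j(\chi_a)^n=p^n-p^{|S|}F_p(n,S,\mathbf0).
\end{equation}
As $\mathcal G$ has exponent $p$, sorting elements by their minimal polynomials shows that $F_p(n,S,\mathbf0)$ is the sum over $k\mid n$ of $(n/k)I_p(n/k,S,\mathbf0)$ when $p\nmid k$, and of $(n/k)I_p(n/k,\emptyset,\mathbf 0)$ when $p\mid k$. The oracle therefore gives the power sums~\eqref{eq:powersums}.

Let $\varpi=\zeta_0-1$ and $v_\varpi=(p-1)v$, and write $L(\chi_a,u)=\sum c_ju^j$. For a polynomial of degree $d<p$, the Hodge bound~\cite{AS} states that $v(c_j)\ge j(j+1)/(2d)$. Since $(p-1)/l>8/3$, we get $v_\varpi(c_j)\ge4j$ for $j\ge2$. Moreover $2l<p-1$ and $3l<2(p-1)$, so
\[
c_1=\sum_{x\in\F_p}(1+\varpi)^{f(x)}\equiv-Q(a)\varpi^3\pmod{\varpi^4}.
\]
Consider the Newton polygon. If $Q(a)=0$, every $\gamma_j$ has $v_\varpi\ge4$. If $Q(a)\ne0$, the same is true of all but one, which is congruent to $Q(a)\varpi^3$ modulo $\varpi^4$. Since $\varpi^{p-1}/(-p)\equiv1\pmod\varpi$, the number $y_j=\gamma_j^{p-1}/(-p)^3$ is congruent to $1$ modulo $\varpi$ for this exceptional root, and to $0$ for all others. With $M=(p-1)(|S|+1)$ we obtain
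\[
\sum_{a\neq0}\sum_j\big(1-(1-y_j^M)^M\big)\equiv N_Q\pmod{p^{|S|+1}}.
\]
The left side is an explicit rational combination of the sums~\eqref{eq:powersums} for $n=(p-1)Mi$ with $1\le i\le M$. So polynomially many queries of polynomial size determine $N_Q$.

By~\eqref{eq:NQ} this gives the value of the independence polynomial at $p-1$. There are $h+1$ admissible primes of size polynomial in $h$. Interpolation then gives the whole polynomial, and its value at $1$ is the number of independent sets. \qed

\section{Final Remarks and Open Problems}\label{sec:final}

A single count can be obtained much faster than the shortest formula valid for all $n$ can be written down. We have not optimised the constant in the exponent of Theorem~\ref{thm:count}, and make no claim about practical performance. Our results leave the following questions open.

\medskip\noindent\textbf{Problem 1:} Theorem~\ref{thm:hard} uses a set of positions with gaps, and a growing prime. Is the problem still $\#$P-hard for $S=\{1,\ldots,l\}$, or over a fixed field?

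\medskip\noindent\textbf{Problem 2:} For $l$ proportional to $n$, Theorem~\ref{thm:count} improves on $q^l$ only when $q$ is large. Can $I_2(2l,\bt)$ be computed in time $2^{(1-\delta)l}$ for some $\delta>0$?

\medskip\noindent\textbf{Problem 3:} Determine the length of the shortest formulae when $p$ is fixed and $r\to\infty$. Theorem~\ref{thm:formula} still gives an upper bound there, but the proof of Theorem~\ref{thm:optimal} does not apply. For $l=3$ and $p\in\{2,5\}$ the length is bounded~\cite{Gorodetsky}.

\end{document}
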